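\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\EX}[1]{\mathbb{E}\left[#1\right]}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Cells of random hypersurface arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Basu, Lerario and Natarajan for the expected number of cells cut out of $\RP^n$ by $s$ independent Kostlan hypersurfaces of degree at most $d$. Their spectral sequence is replaced by the exact sequence of a pair, applied to one hypersurface at a time. The error term they state, $O(d^{(n-1)/2}s^{n-1})$, is false when $d$ is very large compared to $s$. We prove the formula for all degrees with error $O(d^{n/2}s^{n-2})$, which implies the stated one whenever $d=O(s^2)$ and in which neither exponent can be lowered. The proof also shows that the expected number of connected components of the union is bounded independently of $s$, improving their sublinear bound for quadrics.
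\end{abstract}

\maketitle

\section{Introduction}

The \emph{cells} of an arrangement of hypersurfaces are the connected components of its complement. For hyperplanes they are classically counted by deletion and restriction: a new hyperplane adds as many cells as the earlier ones cut out on it (see \cite{Zas}). Warren \cite{Warren} showed that for curved hypersurfaces this recursion survives as an upper bound.

Basu, Lerario and Natarajan \cite{BLN} studied the question for random hypersurfaces. Recall that a \emph{Kostlan polynomial} of degree $d$ in $x_0,\dots,x_n$ is
\[
P(x)=\sum_{|\alpha|=d}\xi_\alpha\sqrt{\frac{d!}{\alpha!}}\;x^\alpha ,
\]
with independent standard Gaussian $\xi_\alpha$. Its covariance is $\EX{P(x)P(x')}=\langle x,x'\rangle^d$, so its law is orthogonally invariant. We discuss the main theorem of \cite{BLN} in \S\ref{sub:cells}, and its two companions in \S\ref{sub:quadrics} and \S\ref{sub:graph}.

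Homology and Betti numbers have coefficients in $\mathbb Z/2$. Unless stated otherwise, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $n$.

\subsection{Cells of a random arrangement}\label{sub:cells}

Let $P_1,\dots,P_s$ be independent Kostlan polynomials of degrees $d_1,\dots,d_s\ge1$, with zero sets $\Gamma_1,\dots,\Gamma_s\subset\RP^n$. Put
\[
\Gamma=\bigcup_{i=1}^s\Gamma_i,\qquad d=\max_i d_i,\qquad
\Lambda=\sum_{\substack{I\subset[s]\\|I|=n}}\ \prod_{i\in I}\sqrt{d_i}.
\]

\begin{theorem}[$n\ge2$ fixed]\label{thm:main}
For all $s$ and all degrees,
\[
\EX{b_0(\RP^n\setminus\Gamma)}=\Lambda+O\big(d^{n/2}s^{n-2}\big).
\]
When all the degrees equal $d$, the main term is $\Lambda=\binom sn d^{n/2}$.
\end{theorem}

The formula is stated in \cite[Theorem 1]{BLN} as
\begin{equation}\label{eq:stated}
\EX{b_0(\RP^n\setminus\Gamma)}=\Lambda+O\big(d^{(n-1)/2}s^{n-1}\big).
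\end{equation}
For $n=1$ this follows from \eqref{eq:KSS} below, since $V$ points cut a circle into $\max(V,1)$ cells. For $n\ge 2$, Theorem~\ref{thm:main} gives \eqref{eq:stated} whenever $d=O(s^2)$, and is stronger when $d=o(s^2)$.

Without a restriction on $d$, however, \eqref{eq:stated} is false. Its proof quotes Gayet and Welschinger as bounding the expected Betti numbers of an $m$-dimensional random intersection by $O(d^{m/2})$, whereas their bound is $O(d^{n/2})$ \cite[Theorem 1.1.1]{GW}. With this corrected, the argument of \cite{BLN} leads to
\begin{equation}\label{eq:corrected}
\EX{b_0(\RP^n\setminus\Gamma)}=\Lambda+O\big(d^{n/2}s^{n-1}\big),
\end{equation}
which Theorem~\ref{thm:main} improves by a factor of $s$. The next proposition shows that a correction is unavoidable. It is proved in Appendix~\ref{app} and is not used in the proofs of the theorems.

\begin{proposition}\label{prop:lower}
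Let $n,d\ge2$. Then:
\begin{enumerate}
\item[(a)] $\EX{b_0(\RP^n\setminus\Gamma)}\ge c\,d^{n/2}$;
\item[(b)] if $n=2$, then $\EX{b_0(\RP^2\setminus\Gamma)}\ge\Lambda+c_s d$, where $c_s>0$ depends only on $s$.
\end{enumerate}
\end{proposition}

\begin{remark}
For the degrees $(d,1,\dots,1)$ we have $\Lambda\le s^{n-1}\sqrt d+s^n$, so (a) contradicts \eqref{eq:stated} as soon as $d/s^{2n-2}\to\infty$. Thus in the plane $d=O(s^2)$ is exactly the range in which \eqref{eq:stated} holds for all degree sequences. For $n\ge3$ we do not locate the threshold between $s^2$ and $s^{2n-2}$. Letting all the parameters tend to infinity does not help: by (a), \eqref{eq:stated} fails for the degrees $(s^{4n},s,\dots,s)$, and by (b) it fails in the plane for equal degrees growing fast enough with $s$.
\end{remark}

\begin{remark}
Neither exponent in Theorem~\ref{thm:main} can be lowered. For that of $d$, take $s=1$ in (a). For that of $s$, recall that $s$ generic hyperplanes cut $\RP^n$ into $\binom sn+\binom s{n-2}+\cdots$ cells.
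\end{remark}

\subsection{Unions of random quadrics}\label{sub:quadrics}

For quadrics, \cite[Theorem 2]{BLN} states that $\EX{b_0(\Gamma)}=o(s)$. Our proof of Theorem~\ref{thm:main} gives more, in every degree.

\begin{theorem}[$n\ge2$ fixed]\label{thm:union}
For all $s$ and all degrees, $\EX{b_0(\Gamma)}=O(d^{n/2})$. In particular, for quadrics $\EX{b_0(\Gamma)}$ stays bounded as $s\to\infty$.
\end{theorem}

\subsection{The obstacle graph}\label{sub:graph}

In \cite{BLN} quadrics are treated through a random graph $\mathcal G(\Pos,s)$. Its vertices are independent samples $q_1,\dots,q_s$ from the uniform probability measure $\mu$ on $\RP^N$, and two vertices are adjacent when the line through them misses a given set $\Pos$. We do not need this graph, but \cite[Theorem 3]{BLN} also has a proof of a few lines.

\begin{theorem}[$\Pos$ fixed, $s\to\infty$]\label{thm:graph}
Let $N\ge2$ and let $\Pos$ be a bounded convex Borel subset of an affine chart of $\RP^N$. Then $\EX{b_0(\mathcal G(\Pos,s))}/s\to\mu(\Pos)$.
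\end{theorem}

Boundedness and $N\ge2$ are tacit in \cite{BLN}. They cannot be dropped, since almost every line meets a slab.

\subsection{The method and earlier work}

The proof in \cite{BLN} follows the differentials of the Mayer--Vietoris spectral sequence of $\Gamma$ from page to page, applies Alexander duality on the sphere, and then descends to $\RP^n$. We work directly with the complement. The key point is that when a hypersurface is removed, $b_0$ is subadditive while $b_0-b_1$ is superadditive. One induction therefore bounds the number of cells on both sides. Given the two probabilistic facts that \cite{BLN} quotes, this already proves \eqref{eq:corrected}. We derive both facts from a single Gaussian computation, because the bound in \cite{GW} does not cover degrees of different orders of magnitude. One further lemma gains the factor of $s$.

The upper half of the induction is a refinement of Warren's argument \cite{Warren}. Shnurnikov \cite{Shn} used the exact sequence of a pair to get a lower bound on the number of cells that is linear in $s$. Curvature integrals of Kostlan varieties were computed with the Rice formula by B\"urgisser \cite{Bur}, and that formula is combined with the Chern--Lashof inequality to bound expected Betti numbers by Lin \cite{Lin}. Controlling small components by integrals of local quantities is an idea used by Nazarov and Sodin \cite{NS16}. The appendix is an instance of the barrier method of \cite{NS09,GW}.

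\section{Deletion and Restriction}

Manifolds are smooth and without boundary, and may be disconnected or empty. Write $\beta=b_0-b_1$.

\begin{lemma}\label{lem:cut}
Let $X$ be a manifold and $Y\subset X$ a smooth hypersurface that is closed as a subset. If $X$ and $Y$ have finite Betti numbers, then so does $X\setminus Y$, and
\[
b_0(X\setminus Y)\le b_0(X)+b_0(Y),\qquad \beta(X\setminus Y)\ge\beta(X)+\beta(Y).
\]
\end{lemma}

\begin{proof}
By the Thom isomorphism $\HH_{j+1}(X,X\setminus Y)\cong \HH_j(Y)$, the exact sequence of the pair reads
\[
\cdots\to\HH_1(Y)\to \HH_1(X\setminus Y)\to \HH_1(X)\xrightarrow{\varphi} \HH_0(Y)\to \HH_0(X\setminus Y)\to \HH_0(X)\to0 .
\]
This gives finiteness and, with $r$ the rank of $\varphi$,
\[
b_0(X\setminus Y)=b_0(X)+b_0(Y)-r,\qquad b_1(X\setminus Y)\le b_1(X)+b_1(Y)-r.\qedhere
\]
\end{proof}

Let $\Gamma_1,\dots,\Gamma_s$ be compact smooth hypersurfaces in a compact manifold $M$ of dimension $n\ge1$, with union $\Gamma$. Assume that they are in \emph{general position}: the normals of those passing through any given point are linearly independent. Put $\Gamma_I=\bigcap_{i\in I}\Gamma_i$ and $\Gamma_\emptyset=M$, and let $V=\sum_{|I|=n}\#\Gamma_I$ be the number of \emph{vertices}. Call a component of $\Gamma_I$ \emph{uncut} if it meets no $\Gamma_j$ with $j<\min I$, where $\min\emptyset=\infty$. Let $u_I\le b_0(\Gamma_I)$ be the number of uncut components.

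\begin{proposition}\label{prop:sandwich}
For every arrangement in general position,
\[
V+\sum_{|I|\le n-2}\beta(\Gamma_I)\ \le\ \beta(M\setminus\Gamma)\ \le\ b_0(M\setminus\Gamma)\ \le\ V+\sum_{|I|=n-1}u_I+\sum_{|I|\le n-2}b_0(\Gamma_I).
\]
\end{proposition}

\begin{proof}
If $n=1$, then $M\setminus\Gamma$ consists of $V$ open arcs and $u_\emptyset$ circles, and the claim holds. For the other dimensions we use induction on $s$, the case $s=0$ being trivial. Put $\Gamma'=\Gamma_1\cup\dots\cup\Gamma_{s-1}$ and apply Lemma~\ref{lem:cut} to
\[
X=M\setminus\Gamma',\qquad Y=\Gamma_s\setminus\Gamma',\qquad X\setminus Y=M\setminus\Gamma .
\]
The inductive bounds for $X$ consist of the terms above with $s\notin I$, including those in $V$. The set $Y$ is the complement of the arrangement $(\Gamma_j\cap\Gamma_s)_{j<s}$ in the $(n-1)$-manifold $\Gamma_s$, and its bounds consist of the terms with $s\in I$. Adding the two proves the claim.
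\end{proof}

\subsection{Average Betti numbers of the intersections}

We return to the Kostlan arrangement in $M=\RP^n$. By parametric transversality, almost surely $0$ is a regular value of $(P_i)_{i\in I}$ on $S^n$ for every $I$, so the arrangement is in general position. Let $Z_I\subset S^n$ be the double cover of $\Gamma_I$.

For a compact submanifold $Z\subset\R^{n+1}$ of dimension $m\ge1$, with second fundamental form $\mathrm{II}$, put $\kappa(x)=\max_{|v|=1}|\mathrm{II}_x(v,v)|$. This is the largest curvature at $x$, measured in $\R^{n+1}$, of a geodesic of $Z$. We use two classical tools.

The \emph{Chern--Lashof inequality} \cite{CL} bounds $\vol(S^n)\sum_jb_j(Z)$ by the integral of $|\det\langle \mathrm{II},\nu\rangle|$ over all unit normal vectors $\nu$. In particular,
\begin{equation}\label{eq:CL}
\sum_j b_j(Z)\le C\int_Z\kappa^m .
\end{equation}

The \emph{Kac--Rice formula} \cite[Chapter 6]{AW} states that, for $|I|=k\le n$ and a nonnegative weight $\phi$ depending on the point and on $P=(P_i)_{i\in I}$,
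\begin{equation}\label{eq:KR}
\EX{\int_{Z_I}\phi}=(2\pi)^{-k/2}\int_{S^n}\EX{\phi(x)\,\mathrm{Jac}(x)\mid P(x)=0}\,dx .
\end{equation}
Here $\mathrm{Jac}$ is the $k$-volume spanned by the gradients of the $P_i$ on $S^n$. Our weights are invariant under rotations, so it is enough to evaluate the integrand at $e_0=(1,0,\dots,0)$. By the definition of a Kostlan polynomial,
\begin{equation}\label{eq:taylor}
P_i(1,y)=\xi_i+\sqrt{d_i}\,\langle g_i,y\rangle+\sqrt{d_i(d_i-1)}\,Q_i(y)+(\text{terms of degree}\ge3).
\end{equation}
The $\xi_i\in\R$ and $g_i\in\R^n$ are standard Gaussian, the $Q_i$ are Gaussian quadratic forms whose law depends only on $n$, and all of them are independent. Conditioning on $P(e_0)=0$ affects only the $\xi_i$. Moreover $\mathrm{Jac}(e_0)=J\prod_{i\in I}\sqrt{d_i}$, where $J$ is the $k$-volume spanned by the $g_i$.

For $k=n$ and $\phi=1$, formula \eqref{eq:KR} shows that $\EX{\#\Gamma_I}$ is a constant multiple of $\prod_{i\in I}\sqrt{d_i}$, and the case of linear forms shows that the constant is $1$. This is the theorem of Kostlan and Shub--Smale \cite{Kos,SS}, and it gives
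\begin{equation}\label{eq:KSS}
\EX V=\Lambda .
\end{equation}

\begin{lemma}\label{lem:curv}
Let $1\le |I|=k\le n-1$, and put $m=n-k$ and $D=\max_{i\in I}d_i$. For $0\le p\le m+\frac32$,
\[
\EX{\int_{Z_I}\kappa^p}\le C\,D^{(k+p)/2}.
\]
\end{lemma}

\begin{proof}
Suppose that $e_0\in Z_I$. A unit speed geodesic of $Z_I$ through $e_0$ has velocity $(0,v)$ and acceleration $(-1,w)$ there, with $w$ in the span of the $g_i$. In the chart $x_0=1$ it is $y(\tau)=\tau v+\tau^2w/2+\cdots$. Substituting this in \eqref{eq:taylor} and taking the coefficient of $\tau^2$, we find
\[
\langle g_i,w\rangle=-2\sqrt{d_i-1}\,Q_i(v).
\]
Let $h_i$ be the distance from $g_i$ to the span of the other $g_j$. The vectors of the basis dual to $(g_i)$ have lengths $1/h_i$. Hence, with $\|Q_i\|=\max_{|v|=1}|Q_i(v)|$,
\[
\kappa(e_0)\le1+2\sqrt D\sum_i\|Q_i\|/h_i .
\]
Since $J\le h_i\prod_{j\ne i}|g_j|$ for every $i$, it follows that
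\[
J\,\kappa(e_0)^p\le C\,D^{p/2}\Big(J+\sum_i\|Q_i\|^p\,h_i^{1-p}\prod_{j\ne i}|g_j|\Big).
\]
Given the other $g_j$, the variable $h_i$ is the length of a standard Gaussian vector in $\R^{m+1}$. As $p-1\le m+\frac12<m+1$, the bracket has expectation at most $C$. Now apply \eqref{eq:KR} with $\phi=\kappa^p$ and $\mathrm{Jac}(e_0)\le D^{k/2}J$.
\end{proof}

\begin{corollary}\label{cor:betti}
For $|I|\le n-1$ and every $j$, we have $\EX{b_j(\Gamma_I)}=O(d^{n/2})$.
\end{corollary}

\begin{proof}
The case $I=\emptyset$ is clear. Otherwise \eqref{eq:CL} and Lemma~\ref{lem:curv} with $p=m$ give the bound for $Z_I$. It passes to $\Gamma_I$ because the transfer sequence of a double cover \cite[\S2.B]{Hat} gives $b_j(\Gamma_I)\le b_j(Z_I)+b_{j-1}(\Gamma_I)$.
\end{proof}

\subsection{Average number of cells}

The estimate \eqref{eq:corrected} is now proved: take expectations in Proposition~\ref{prop:sandwich}, and use \eqref{eq:KSS}, $u_I\le b_0(\Gamma_I)$ and Corollary~\ref{cor:betti}. To gain the factor of $s$, we observe that a component is unlikely to escape many hypersurfaces unless it is small, and that a small component is strongly curved.

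\begin{lemma}\label{lem:uncut}
Suppose that $d_1\ge\dots\ge d_s$. If $1\le|I|\le n-1$ and $t=\min I$, then
\[
\EX{u_I}\le C\,d^{n/2}\,t^{-3/2}.
\]
\end{lemma}

\begin{proof}
Put $m=n-|I|$, $p=m+\frac32$ and $D=d_t=\max_{i\in I}d_i$. Condition on $(P_i)_{i\in I}$, and let $S$ be a component of $Z_I$, of Euclidean diameter $\rho$.

Fix $z\in S$. The Laplacian on $S$ of $\frac12|x-z|^2$ is $m+\langle x-z,\operatorname{tr}\mathrm{II}\rangle\ge m(1-\rho\kappa)$, and its integral vanishes. So $\|\kappa\|_1\ge1/\rho$, where norms refer to the normalized volume of $S$. By monotonicity of these norms, $\|\kappa\|_p^p\ge\|\kappa\|_1^{3/2}\|\kappa\|_m^m$. Together with \eqref{eq:CL} this yields
\begin{equation}\label{eq:small}
1\le C\int_S\kappa^m,\qquad \rho^{-3/2}\le C\int_S\kappa^p .
\end{equation}

Put $a=\min(1,\rho\sqrt D)$. Being connected, $S$ contains points $x,x'$ with $|x-x'|=a/\sqrt D$. For $j<t$ we have $d_j\ge D$, so the standard Gaussians $P_j(x)$ and $P_j(x')$ have correlation
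\[
\cos\theta=\Big(1-\frac{a^2}{2D}\Big)^{d_j}\in\big[0,e^{-a^2/2}\big].
\]
They have opposite signs with probability $\theta/\pi\ge\frac1\pi\sqrt{1-e^{-a^2}}\ge a/5$, and in that case $P_j$ has a zero on $S$. The probability that none of $P_1,\dots,P_{t-1}$ has a zero on $S$ is therefore at most
\[
(1-a/5)^{t-1}\le\tfrac54e^{-at/5}\le C(at)^{-3/2}\le C\,t^{-3/2}\big(1+D^{-3/4}\rho^{-3/2}\big).
\]
Every uncut component of $\Gamma_I$ is covered by a component $S$ for which this event occurs. Summing over $S$, and using \eqref{eq:small} and Lemma~\ref{lem:curv}, we get
\[
\EX{u_I}\le C\,t^{-3/2}\,\EX{\int_{Z_I}\big(\kappa^m+D^{-3/4}\kappa^p\big)}\le C\,t^{-3/2}D^{n/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Relabel so that $d_1\ge\dots\ge d_s$, and take expectations in Proposition~\ref{prop:sandwich}. The vertices contribute $\Lambda$, by \eqref{eq:KSS}. The $O(s^{n-2})$ sets with $|I|\le n-2$ contribute $O(d^{n/2})$ each, by Corollary~\ref{cor:betti}. Finally, at most $s^{n-2}$ sets of size $n-1$ have a given minimum $t$, so Lemma~\ref{lem:uncut} gives
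\[
\sum_{|I|=n-1}\EX{u_I}\le C\,d^{n/2}s^{n-2}\sum_{t\ge1}t^{-3/2}=O\big(d^{n/2}s^{n-2}\big).\qedhere
\]
\end{proof}

\begin{remark}
The sequence in Lemma~\ref{lem:cut} shows that every $b_j$ is subadditive, so $b_j(M\setminus\Gamma)\le\sum_{|I|\le n-j}b_j(\Gamma_I)$. Hence $\EX{b_j(\RP^n\setminus\Gamma)}=O(d^{n/2}s^{n-j})$ for $j\ge1$. This is the bound of \cite{BLN} on the higher Betti numbers, with the same correction to the power of $d$.
\end{remark}

\section{Applications to Quadrics and to Obstacle Graphs}

In both proofs we charge a connected component to its member of least index.

\subsection{$b_0$ of the union}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Relabel so that $d_1\ge\dots\ge d_s$. Given a component of $\Gamma$, let $t$ be the least index such that $\Gamma_t$ meets it. It then contains an uncut component of $\Gamma_t$. So $b_0(\Gamma)\le\sum_tu_{\{t\}}$, and Lemma~\ref{lem:uncut} gives $\EX{b_0(\Gamma)}\le Cd^{n/2}\sum_{t\ge1}t^{-3/2}$.
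\end{proof}

\subsection{$b_0$ of the obstacle graph}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $\delta(q)$ be the probability that the line through $q$ and a uniform point misses $\Pos$. It vanishes on $\Pos$. A point $q$ of the chart outside $\overline\Pos$ lies on a hyperplane, and hence on a line, that misses the compact convex set $\overline\Pos$. Nearby lines miss it too, so $\delta(q)>0$. The boundary of $\Pos$ and the hyperplane at infinity are null sets, and therefore $\mu\{\delta=0\}=\mu(\Pos)$.

Vertices in $\Pos$ are isolated, and the first vertex of any component is adjacent to no earlier vertex. Hence
\[
s\,\mu(\Pos)\le\EX{b_0(\mathcal G(\Pos,s))}\le\sum_{t=1}^s\int(1-\delta)^{t-1}\,d\mu .
\]
By dominated convergence the summands tend to $\mu(\Pos)$, and so do their averages.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:lower}}\label{app}

Assume that $d_1=d$. Let $W$ be the number of components of $\Gamma_1$ that lie in some affine chart and meet no other $\Gamma_j$. We first show that
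\begin{equation}\label{eq:W}
\EX W\ge c_{n,s}\,d^{n/2},
\end{equation}
where $c_{n,s}>0$ depends only on $n$ and $s$.

Put $F_j(y)=P_j(1,y/\sqrt d)$ for $|y|\le1$. The coefficients of $F_j$ are independent centered Gaussians, and for $|\alpha|\le d_j$ that of $y^\alpha$ has variance
\[
\frac{d_j!}{(d_j-|\alpha|)!\;d^{|\alpha|}\,\alpha!}\le\frac1{\alpha!}.
\]
Let $K=2\sum_{\alpha\in\mathbb N^n}(\alpha!)^{-1/2}<\infty$. Call \emph{tail} the part of degree at least $3$ of $F_1$, and the nonconstant part of each other $F_j$. By Markov's inequality, with probability at least $2^{-s}$ all the tails are at most $K$ in absolute value on the unit ball.

The remaining coefficients are independent of the tails, their variances lie in $[\frac14,1]$, and their number depends only on $n$ and $s$. So the following event has probability bounded below in terms of $n$ and $s$: the part of degree at most $2$ of $F_1$ is less than $-K$ at $0$ and greater than $K$ on $|y|=1$, and $F_j(0)>K$ for all $j\ge2$.

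When both events occur, $F_1$ is negative at the center of the ball and positive on its boundary, while the other $F_j$ are positive throughout. The ball then contains a component counted by $W$. In $\RP^n$ this ball has radius $\arctan(d^{-1/2})$, and there are at least $c\,d^{n/2}$ disjoint balls of that radius. Orthogonal invariance now gives \eqref{eq:W}.

Erase these $W$ components to obtain an arrangement $\Gamma^-$, and then put them back one at a time. Each lies in a single cell, and splits it by the Jordan--Brouwer theorem. Thus
\[
b_0(\RP^n\setminus\Gamma)\ge b_0(\RP^n\setminus\Gamma^-)+W .
\]
This proves (a) for $s=1$, and hence for all $s$, since adding hypersurfaces cannot decrease the number of cells. If $n=2$, then $\Gamma^-$ has the same vertices as $\Gamma$ and $\beta(\RP^2)=0$, so Proposition~\ref{prop:sandwich} gives $b_0(\RP^2\setminus\Gamma^-)\ge V$. Now (b) follows from \eqref{eq:KSS} and \eqref{eq:W}. \qed

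\end{document}
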